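\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\CCdeg}{{\rm CCdeg}}
\newcommand{\Sym}{{\rm Sym}}

\title{\bf Coupled Cluster Degrees by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We give a short proof of the formula of Faulstich, Sturmfels and Sverrisd\'ottir
for the coupled cluster (CC) degree of the Grassmannian $\Gr(2,n)$.
The known proof constructs a Gr\"obner basis and counts chains in a poset.
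We replace both steps by one trace, which is evaluated by permuting the $n$ orbitals.
The argument starts from the definitions. Along the way, it identifies the truncation
variety for single excitations with the Grassmannian, and it proves the general
upper bound on CC degrees.
\end{abstract}

\section{Introduction}

Coupled cluster theory approximates the Schr\"odinger equation for $d$ electrons in
$n$ spin-orbitals by a system of polynomial equations. Anyone who wants all solutions
of that system must know how many to look for.
Building on \cite{FO}, Faulstich, Sturmfels and Sverrisd\'ottir \cite{FSS} turned this
into a question of projective geometry. To a set $\sigma$ of excitation levels they attach a
{\em truncation variety} $V_\sigma \subset \PP^{\binom{n}{d}-1}$ and an eigenvalue problem on it.
The number of solutions for a generic Hamiltonian is the {\em CC degree}, written $\CCdeg_{d,n}(\sigma)$.

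The article \cite{FSS} does not single out one main theorem. We take its main result to be
the following chain of statements, which are Theorems 3.5, 5.2 and 5.5 there:
\begin{align}
V_{\{1\}} \,&=\, \Gr(d,n), \label{eq:main1} \\
\CCdeg_{d,n}(\sigma) \,&\leq\, \bigl(\dim(V_\sigma)+1\bigr) \deg(V_\sigma), \label{eq:main2} \\
\CCdeg_{2,n}(\{1\}) \,&=\, \frac{4}{n}\binom{2n-3}{n-1} - 1. \label{eq:main3}
\end{align}
We prove all three. The other theorems of \cite{FSS} are neither used nor revisited.
The proofs of (\ref{eq:main1}) and (\ref{eq:main2}) in \cite{FSS} are already short.
The difficult statement is (\ref{eq:main3}), and that is where our simplification lies.

Formula (\ref{eq:main3}) began as a conjecture. It was proved by Borovik, Sturmfels and
Sverrisd\'ottir \cite{BSS}, to whom \cite{FSS} refers, and theirs is the only proof we know.
They show by a degeneration that the CC degree is the total degree of the graph of a birational map
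$\PP^{2n-4} \dashrightarrow \Gr(2,n)$. They then prove that six families of quadrics form a
Gr\"obner basis for this graph, model the initial ideal by a poset, and count its maximal chains
with two bijections. For arbitrary $d$, the coordinate ring of the graph was later described by
Feigin \cite{Fe}, via poset polytopes, and by Feigin and Makhlin \cite{FM},
via the RSK correspondence and Schur functors.
Sverrisd\'ottir \cite{Sv} relates CC degrees to graphs for other truncations.

We keep the variety of \cite{BSS}, but we never write down its equations or a basis of its
coordinate ring. Instead, we compare its Hilbert function with that of the Grassmannian.
This explains each ingredient of (\ref{eq:main3}).
The binomial coefficient is the bound (\ref{eq:main2}).
The factor $4/n$ is the average number of electrons in the two reference orbitals,
when two electrons are spread evenly over $n$ orbitals.
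The subtracted $1$ is the degree of a projective space.

The paper is organized as follows. Section \ref{sec2} defines the truncation varieties
and proves (\ref{eq:main1}).
In Section \ref{sec3} we write the CC equations as linear equations on a variety $W_\sigma$,
and we deduce (\ref{eq:main2}). Corollary \ref{cor:strict} adds that this bound is strict
unless $V_\sigma$ is linear, as was expected in \cite{FSS}.
Section \ref{sec4} contains the new proof of (\ref{eq:main3}).

We rely on four textbook facts. Here $X$ is an irreducible complex projective variety
of dimension $r$, and $h_X$ is its Hilbert function.
\begin{itemize}
\item {\em Hilbert polynomial} \cite[Section I.7]{Ha}:
we have $h_X(k) = \deg(X)\, k^r/r! + O(k^{r-1})$.
\item {\em B\'ezout's Theorem} \cite[Section 8.4]{Fu}:
the intersection of $X$ with a linear space of codimension $r$ has at most $\deg(X)$ isolated points.
It consists of exactly $\deg(X)$ points if it lies in the smooth locus of $X$ and is transversal.
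\item {\em Generic smoothness} \cite[Corollary III.10.7]{Ha}:
a morphism of smooth complex varieties has surjective differential at all points of a generic fiber.
\item {\em Schubert's formula} \cite[Theorem 5.13]{MS}:
the degree of $\Gr(2,n)$ is $\frac{1}{n-1}\binom{2n-4}{n-2}$.
\end{itemize}

\section{Truncation Varieties}
\label{sec2}

A {\em quantum state} is a vector $\psi = \sum_I \psi_I e_I$ in $\wedge_d \CC^n$.
The sum is over subsets $I = \{i_1 < \cdots < i_d\}$ of $[n]$, and
$e_I = e_{i_1} \wedge \cdots \wedge e_{i_d}$. The {\em level} of $I$ is $|I \backslash [d]|$.
Consider non-empty sets $\alpha \subseteq [d]$ and $\beta \subseteq [n] \backslash [d]$ of equal size.
The {\em excitation operator} $X_{\alpha,\beta}$ on $\wedge_d \CC^n$ is given by
$$ X_{\alpha,\beta}(e_K \wedge e_\alpha) = e_K \wedge e_\beta \,\,\,\hbox{ if $K \cap \alpha = \emptyset$,}
\qquad X_{\alpha,\beta}(e_I) = 0 \,\,\,\hbox{ if $\alpha \not\subseteq I$.} $$
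Fix a non-empty proper subset $\sigma$ of $[d]$, and let $N$ be the number of sets $I$ whose level lies in $\sigma$.
We introduce $N$ unknowns $t_{\alpha,\beta}$, called {\em cluster amplitudes}, and we set
$$ T(t) \,= \sum_{|\alpha| = |\beta| \in \sigma} t_{\alpha,\beta} X_{\alpha,\beta}
\qquad {\rm and} \qquad \psi(t) \,=\, \exp(T(t))\, e_{[d]}. $$
These signs agree with those in \cite[Section 2]{FSS}.
Let $V_\sigma^\circ$ be the image of the map $t \mapsto \psi(t)$.
Its closure in $\PP^{\binom{n}{d}-1}$ is the {\em truncation variety} $V_\sigma$.

The operator $X_{\alpha,\beta}$ raises the level by $|\alpha|$. Hence $T(t)$ is nilpotent,
$\psi_{[d]}(t) = 1$, and
$$ \psi_{([d] \backslash \alpha) \cup \beta}(t) \,=\, \pm\, t_{\alpha,\beta} \,+\,
\hbox{a polynomial in amplitudes of lower level} \qquad \hbox{for $|\alpha| \in \sigma$.} $$
This substitution is triangular, so it has a polynomial inverse. We can therefore trade $t$
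for the vector $z = (z_1,\ldots,z_N)$ of all coordinates $\psi_I$ with level in $\sigma$.
The other $\psi_I$ become polynomials in $z$. Being the graph of a polynomial map,
$V_\sigma^\circ$ is closed in its affine chart, so
$$ V_\sigma^\circ \,=\, V_\sigma \cap \{\psi_{[d]} = 1\} \,\simeq\, \CC^N
\qquad {\rm and} \qquad \dim(V_\sigma) = N. $$

The following result is (\ref{eq:main1}). Physicists know the underlying identity as
Thouless' Theorem \cite{Th}, and the argument below is the standard one for exponentiating a derivation.

\begin{theorem} \label{thm:grassmann}
For $\sigma = \{1\}$, the coordinates of $\psi(t)$ are the maximal minors of the $d \times n$ matrix
$[\,{\rm Id}_d \,|\, (t_{i,a})\,]$. Hence $V_{\{1\}}$ is the Grassmannian $\Gr(d,n) \subset \PP^{\binom{n}{d}-1}$.
\end{theorem}

\begin{proof}
Define $\tau : \CC^n \to \CC^n$ by $\tau e_i = \sum_{a > d} t_{i,a} e_a$ for $i \leq d$ and
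$\tau e_a = 0$ for $a > d$. Since $X_{i,a}$ replaces the factor $e_i$ by $e_a$, we have
$T(t)(v_1 \wedge \cdots \wedge v_d) = \sum_i v_1 \wedge \cdots \wedge \tau v_i \wedge \cdots \wedge v_d$.
As $\tau^2 = 0$, the vectors $v_i(s) = e_i + s\, \tau e_i$ satisfy $v_i' = \tau v_i$.
By the product rule, $\phi(s) = v_1(s) \wedge \cdots \wedge v_d(s)$ satisfies
$\phi' = T(t) \phi$ and $\phi(0) = e_{[d]}$. Thus $\psi(t) = \phi(1)$,
and this is the wedge product of the rows of our matrix.
\end{proof}

\section{The CC Equations}
\label{sec3}

Let $\Sym$ be the space of complex symmetric matrices with rows and columns indexed by
the $d$-subsets of $[n]$. Its elements $H$ are the {\em Hamiltonians}. For a quantum state $\psi$, let
$\psi_\sigma \in \CC^{N+1}$ be the subvector of coordinates with level in $\sigma \cup \{0\}$.
The {\em CC equations} are
\begin{equation} \label{eq:CC}
(H\psi)_\sigma \,=\, \lambda\, \psi_\sigma \qquad \hbox{for $\psi \in V_\sigma^\circ$ and $\lambda \in \CC$.}
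\end{equation}
The energy $\lambda = (H\psi)_{[d]}$ is determined by $\psi$.
By definition, $\CCdeg_{d,n}(\sigma)$ is the number of solutions for generic $H$.
Real matrices are Zariski dense in $\Sym$, so we may also take $H$ to be real.

The equations become linear once the right hand side is given its own coordinates $\eta$. We set
$$ W_\sigma^\circ \,=\, \bigl\{ (\psi : \lambda \psi_\sigma) \,:\, \psi \in V_\sigma^\circ,\, \lambda \in \CC \bigr\}
\qquad {\rm and} \qquad
\Lambda_H \,=\, \bigl\{ (\psi : \eta) \,:\, \eta = (H\psi)_\sigma \bigr\}. $$
Both sets live in $\PP^{\binom{n}{d}+N}$, and their intersection is the solution set of (\ref{eq:CC}).
The linear space $\Lambda_H$ has codimension $N+1$.
The set $W_\sigma^\circ \simeq \CC^{N+1}$ is the graph of a polynomial map in $(z,\lambda)$.
Its closure $W_\sigma$ is irreducible of dimension $N+1$, and the boundary
$W_\sigma \backslash W_\sigma^\circ = W_\sigma \cap \{\psi_{[d]} = 0\}$ has dimension $N$.

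\begin{example}[$d=2, n=4, \sigma = \{1\}$]
Here $z = (\psi_{13},\psi_{14},\psi_{23},\psi_{24})$, and $W_\sigma$ is the fivefold in $\PP^{10}$
with the parametrization
$$ (\,1 : z_1 : z_2 : z_3 : z_4 : z_1 z_4 - z_2 z_3 :
\lambda : \lambda z_1 : \lambda z_2 : \lambda z_3 : \lambda z_4\,). $$
The CC equations are five linear relations among these eleven polynomials.
\end{example}

The spaces $\Lambda_H$ are special, because $H$ is symmetric.
Still, they are general enough to detect the degree of $W_\sigma$.

\begin{proposition} \label{prop:degree}
For every $H$, the system (\ref{eq:CC}) has at most $\deg(W_\sigma)$ isolated solutions.
For generic $H$, it has exactly $\deg(W_\sigma)$ solutions, and all of them are non-singular.
Hence $\CCdeg_{d,n}(\sigma) = \deg(W_\sigma)$, whether or not one counts with multiplicities.
\end{proposition}

\begin{proof}
The first assertion is B\'ezout's Theorem. For the second, we observe that
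\begin{equation} \label{eq:onto}
\hbox{the linear map $\,\Sym \to \CC^{N+1},\, H \mapsto (H\psi)_\sigma\,$ is surjective whenever $\psi \neq 0$.}
\end{equation}
Indeed, let $\psi_K \neq 0$, and let $H$ be zero outside row $K$ and column $K$.
The entries $H_{IK} = H_{KI}$ for $I \neq K$ let us prescribe $(H\psi)_I = H_{IK} \psi_K$,
and then $H_{KK}$ lets us prescribe $(H \psi)_K$.

A point $(\psi:\eta)$ with $\psi = 0$ lies on no $\Lambda_H$.
By (\ref{eq:onto}), passing through any other point imposes $N+1$ independent affine-linear conditions on $H$.
The boundary of $W_\sigma$ has dimension $N$. So the pairs $(p,H)$, where $p$ is a boundary point on $\Lambda_H$,
form a variety of dimension less than $\dim(\Sym)$. Hence a generic $\Lambda_H$ misses the boundary.

Again by (\ref{eq:onto}), the map $F(z,\lambda,H) = (H\psi)_\sigma - \lambda \psi_\sigma$
from $W_\sigma^\circ \times \Sym$ to $\CC^{N+1}$ is a submersion.
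Thus $F^{-1}(0)$ is smooth of dimension $\dim(\Sym)$. By generic smoothness, the projection
$F^{-1}(0) \to \Sym$ has invertible differential at every point over a generic $H$.
The kernel of this differential is the kernel of the square Jacobian matrix
$\partial F/\partial(z,\lambda)$, so that matrix is invertible at every solution.
We conclude that $\Lambda_H$ meets $W_\sigma$ transversally, and only in the smooth open set
$W_\sigma^\circ$. By B\'ezout's Theorem, there are $\deg(W_\sigma)$ intersection points.
\end{proof}

\begin{remark}
For $\sigma = \{1\}$, the variety $W_\sigma$ is the projectivized cone over the graph in \cite{BSS},
and the equality of degrees is \cite[Theorem 1]{BSS}. The incidence argument above is of a familiar type.
It also supplies the Hamiltonians with only non-singular solutions that are asked for at the end of
\cite[Section 2]{BSS}. It does not address whether all solutions can be real.
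\end{remark}

We shall read off $\deg(W_\sigma)$ from the Hilbert function.
Write $V = V_\sigma$ and $W = W_\sigma$, and consider two subspaces of $\CC[z]$:
$$ A \,=\, {\rm span}\{1,z_1,\ldots,z_N\} \quad \subseteq \quad
B \,=\, {\rm span}\{\hbox{all coordinates $\psi_I(z)$}\}. $$
A product of subspaces means the span of all products of their elements.
For instance, $A^k$ is the space of polynomials of degree at most $k$.
A form vanishes on $V$ or $W$ if and only if it vanishes on the parametrization.
Substitution thus identifies the degree $k$ parts of the two homogeneous coordinate rings with
$B^k$ and with $(B + \lambda A)^k = \bigoplus_{j=0}^k \lambda^j A^j B^{k-j}$. Hence
\begin{equation} \label{eq:hilbert}
h_V(k) \,=\, \dim(B^k) \qquad {\rm and} \qquad h_W(k) \,=\, \sum_{j=0}^k \dim(A^j B^{k-j}).
\end{equation}
The bound (\ref{eq:main2}) is now immediate.

\begin{theorem} \label{thm:bound}
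For every Hamiltonian $H$, the number of isolated solutions to (\ref{eq:CC}) is at most
$\CCdeg_{d,n}(\sigma)$, and $\,\CCdeg_{d,n}(\sigma) \leq (\dim(V_\sigma)+1) \deg(V_\sigma)$.
\end{theorem}

\begin{proof}
Since $A \subseteq B$, we have $h_W(k) \leq (k+1)\, h_V(k)$. The coefficients of $k^{N+1}$ give
$\deg(W) \leq (N+1) \deg(V)$. Now apply Proposition \ref{prop:degree}.
\end{proof}

The same formula settles the case of equality. This will not be needed in Section \ref{sec4}.

\begin{corollary} \label{cor:strict}
Equality holds in (\ref{eq:main2}) if and only if $\,V_\sigma$ is a linear space.
\end{corollary}

\begin{proof}
If $V$ is linear then $\dim(B) = N+1$, so $B = A$ and $h_W(k) = (k+1)\, h_V(k)$.
Otherwise $\deg(V) \geq 2$. Choose $D$ with $B \subseteq A^D$, and choose $0 < \epsilon < 1$ such that
$c = (1+D\epsilon)^N < 2$. If $k-j \leq \epsilon k$ then the polynomials in $A^j B^{k-j}$ have degree
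at most $(1+D\epsilon)k$, so this space has dimension at most $c\, k^N/N! + O(k^{N-1})$.
We bound the other summands in (\ref{eq:hilbert}) by $h_V(k)$. This gives
$\deg(W) \leq (N+1)\bigl(\epsilon c + (1-\epsilon) \deg(V)\bigr) < (N+1)\deg(V)$.
\end{proof}

\section{Two Electrons}
\label{sec4}

We now fix $d=2$, $n \geq 3$ and $\sigma = \{1\}$.
By Theorem \ref{thm:grassmann}, we have $V = \Gr(2,n)$ and $N = 2n-4$.
The coordinates $\psi_I$ are the $2 \times 2$ minors of
$$ \begin{bmatrix}
\,1 & 0 & t_{1,3} & t_{1,4} & \cdots & t_{1,n} \, \\
\,0 & 1 & t_{2,3} & t_{2,4} & \cdots & t_{2,n} \,
\end{bmatrix}. $$
Up to sign, the unknowns $z$ are the entries $t_{i,a}$. Each minor is a homogeneous polynomial in $z$,
and its degree is its level, which is $0$, $1$ or $2$. Here is our main result.

\begin{theorem} \label{thm:main}
For all $k \geq 1$, the Hilbert functions of $\,W$ and $V = \Gr(2,n)$ satisfy
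\begin{equation} \label{eq:identity}
h_W(k) \,\,=\,\, \Bigl(1 + \frac{4k}{n}\Bigr)\, h_V(k) \,-\, \binom{k+N}{N+1}.
\end{equation}
Consequently, $\,\CCdeg_{2,n}(\{1\}) = \frac{4}{n}\binom{2n-3}{n-1} - 1$.
\end{theorem}

\begin{proof}
Write $B^k = R_0 \oplus R_1 \oplus \cdots \oplus R_{2k}$, where $R_\ell$ is spanned by those
products of $k$ minors that have degree $\ell$ in $z$. Set $r_\ell = \dim(R_\ell)$. We claim that
\begin{equation} \label{eq:cut}
A^j B^{k-j} \,=\, R_0 \oplus R_1 \oplus \cdots \oplus R_{2k-j} \qquad \hbox{for $0 \leq j \leq k$.}
\end{equation}
The left side lies in $B^k$, and its elements have degree at most $2k-j$. This gives one inclusion.
For the other, let $f$ be a product of $k$ minors which has degree $\ell \leq 2k-j$.
If $\ell \leq k$ then $f \in A^k$. If $\ell > k$ then at least $\ell-k$ of its factors are quadrics.
Removing $\ell - k$ of them leaves a polynomial of degree $2k-\ell$, so $f \in A^{2k-\ell} B^{\ell-k}$.
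In both cases the exponent of $A$ is at least $j$. Since $A \subseteq B$, this proves (\ref{eq:cut}).

By (\ref{eq:cut}), the number of summands in (\ref{eq:hilbert}) to which $R_\ell$ contributes is
$$ 1 + \min(k,\,2k-\ell) \,\,=\,\, 1 + (2k-\ell) - \max(k-\ell,\,0). $$
Therefore,
\begin{equation} \label{eq:twosums}
h_W(k) \,\,=\,\, h_V(k) \,+\, \sum_{\ell=0}^{2k} (2k-\ell)\, r_\ell \,-\, \sum_{\ell=0}^{k} (k-\ell)\, r_\ell.
\end{equation}

The first sum is a trace. Recall that $B^k$ is the degree $k$ part of the homogeneous coordinate ring
of $\Gr(2,n)$. So we can identify it with the span of all products of $k$ maximal minors
of a $2 \times n$ matrix whose $2n$ entries are all unknowns.
Let $E_i$ be the Euler operator for column $i$ of that matrix.
It multiplies a product of minors by the number of times the index $i$ occurs in it.
Hence $E_1 + \cdots + E_n$ acts on $B^k$ as the scalar $2k$.
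Permutations of the columns preserve $B^k$, and they conjugate the $E_i$ into one another.
So all $E_i$ have the same trace on $B^k$, namely $\frac{2k}{n} h_V(k)$.
A product in $R_\ell$ has $\ell$ indices outside $\{1,2\}$, so $E_1 + E_2$ acts on $R_\ell$
as the scalar $2k-\ell$. We conclude that
$$ \sum_{\ell=0}^{2k} (2k-\ell)\, r_\ell \,\,=\,\, {\rm trace}(E_1+E_2) \,\,=\,\, \frac{4k}{n}\, h_V(k). $$

The second sum counts monomials. For $\ell \leq k$, the space $R_\ell$ consists of all forms of degree $\ell$ in $z$,
because $A^k \subseteq B^k$. Multiply each monomial of degree $\ell$ by
$1,y,\ldots,y^{k-\ell-1}$, where $y$ is a new unknown. This lists each monomial of degree less than $k$ in
$N+1$ unknowns exactly once. The second sum is thus $\binom{k+N}{N+1}$, and (\ref{eq:identity}) follows.

Finally, we compare the coefficients of $k^{N+1}/(N+1)!$ in (\ref{eq:identity}). Schubert's formula gives
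$$ \deg(W) \,=\, \frac{4}{n}\,(N+1) \deg(V) - 1
\,=\, \frac{4}{n} \cdot \frac{2n-3}{n-1}\binom{2n-4}{n-2} - 1
\,=\, \frac{4}{n}\binom{2n-3}{n-1} - 1. $$
By Proposition \ref{prop:degree}, this is the CC degree.
\end{proof}

\begin{example}[$d=2,n=5$]
Here $N = 6$. For $k=2$ we have $(r_0,\ldots,r_4) = (1,6,21,16,6)$, so $h_V(2) = 50$.
By (\ref{eq:cut}), the spaces $B^2, AB, A^2$ have dimensions $50, 44, 28$, for a total of $h_W(2) = 122$.
The two sums in (\ref{eq:twosums}) are $4+18+42+16 = \frac{8}{5} \cdot 50$ and $2 + 6 = \binom{8}{7}$,
and indeed $122 = 50 + 80 - 8$.
The bound in Theorem \ref{thm:bound} is $7 \cdot 5 = 35$, and the CC degree is $\frac{4}{5} \cdot 35 - 1 = 27$.
This matches \cite[Example 5.6]{FSS}.
\end{example}

\begin{remark}
The trace computation is an instance of the classical fact that the weights of a representation of
${\rm SL}_n$ sum to zero. The identity (\ref{eq:cut}) can also be read off from the much more general
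decomposition into Schur modules in \cite[Theorem A]{FM}. What we have added is that, for $d=2$,
this identity is elementary, and that it reduces the CC degree to that trace.
\end{remark}

In conclusion, the formula for $\Gr(2,n)$ holds because the degree in $z$ alone cuts out
$A^j B^{k-j}$ inside $B^k$, and symmetry determines the average of that degree.
The first property is special to two electrons. For $d=3$ and $n=6$, the square of a $2 \times 2$ minor of
$(t_{i,a})$ is a quartic form in $B^2$. It does not lie in $AB$, whose quartic forms are
the products of a linear form and $\det(t_{i,a})$.
Our argument therefore does not give the formula for $\CCdeg_{d,n}(\{1\})$ with $d \geq 3$
that is asked for at the end of \cite{FSS}.

\end{document}
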